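\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\fr}{\mathfrak}
\newcommand{\C}{\mathbb C}
\newcommand{\cW}{\mathcal W}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bU}{\mathbf U}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}

\title{Universal $\cW_\infty$-algebras with orthogonal and symplectic symmetry of every rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent ABSTRACT. Creutzig, Kovalchuk and Linshaw constructed a universal $2$-parameter vertex algebra with affine $\fr{sp}_2$ symmetry, and later conjectured that it has analogues of every rank. We construct these analogues for $\fr{so}_m$, $m\geq3$, and $\fr{sp}_m$, $m\geq4$, without computer calculation. They are defined over a polynomial ring, and every fibre is freely generated. Apart from $\fr{sp}_4$, each is given by one explicit relation and is a classifying object at every level, under a hypothesis on weights at most $3$ only. For $\fr{sp}_4$ the classification needs further hypotheses. We show that rectangular $\cW$-algebras of types $B$, $C$, $D$ are generically quotients of these algebras, and that the new algebras are glueings of the known ones. We also obtain a form of the original $\fr{sp}_2$ algebra that needs no localization.

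\section{Introduction}

In many families of $\cW$-algebras, the strong generating type stabilizes as the rank grows. One then looks for a single $2$-parameter vertex algebra that has the whole family among its quotients. For principal $\cW$-algebras of classical types, this role is played by $\cW_\infty$ and $\cW^{\rm ev}_\infty$ \cite{L,KL}. The main theorem of \cite{CKL1} provides a third such object, $\cW^{\fr{sp}_2}_\infty$, of type $\cW(1^3,2,3^3,4,\dots)$. It is defined over a localization of $\C[c,k]$ and is characterized by its fields of weight at most $4$. In each of these works, finitely many Jacobi identities are solved by computer, and the remaining OPEs are found by induction.

In \cite{CKL2}, Creutzig, Kovalchuk and Linshaw conjectured that there is a universal algebra $\cW^{X,S,M}_\infty$ for each family of partitions with fixed multiplicities $M$ and height differences $S$, and that it is a glueing of the three basic ones. They settled the case of two equal parts with $\fr{so}_2$ symmetry. For rectangular partitions with more parts, Creutzig, Hikida and Uetoko \cite{CHU} computed OPEs in small orthosymplectic examples and proposed coset descriptions. Ueda \cite{U} proved that a family of rectangular $\cW$-algebras of type $D$ is generated in weights $1$ and $2$, and related it to twisted affine Yangians. In type $A$, the rectangular algebra was studied in \cite{EP} and constructed in \cite{GRZ}. To our knowledge, no universal object with $\fr{so}_m$ or $\fr{sp}_m$ symmetry has been constructed or characterized for $m\geq3$.

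\subsection{Main result}
Let $E$ be an $m$-dimensional complex vector space with a nondegenerate form, either symmetric ($\ve=1$) or skew-symmetric ($\ve=-1$). Let $G$ be its full isometry group, $\fr a$ the Lie algebra of $G$, and $\fr p$ the space of traceless self-adjoint operators. Levels are taken with respect to $\langle x,y\rangle=\frac12\tr(xy)$. For $\ve=-1$, our $k$ is therefore twice the level used in \cite{CKL1}. We consider the generating type
\begin{equation}\label{type}
\text{one copy of $\fr a$ in each weight $1,3,5,\dots$;}\qquad
\text{one copy of $\fr p\oplus\C$ in each weight $2,4,6,\dots$.}
\end{equation}
For $\fr a=\fr{sp}_2$ we have $\fr p=0$, and this is $\cW(1^3,2,3^3,4,\dots)$.

\begin{definition}\label{rect}
Let $V=\bigoplus_{d\in\mathbb Z_{\geq0}}V[d]$ be a graded vertex algebra with an action of $G$ and equivariant linear maps $J:\fr a\to V[1]$ and $W:\fr p\to V[2]$. We call $V$ \emph{rectangular} if:
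\begin{enumerate}
\item the fields $J(x)$ satisfy the OPEs of $V^k(\fr a)$, and their zero modes differentiate the action of $G$;
\item in weights at most $3$, $V$ is strongly generated by $J$, $W$, an invariant field of weight $2$, and a copy of $\fr a$ in weight $3$. These fields need not be independent or nonzero.
\end{enumerate}
We call $V$ \emph{regular} if, in addition, it is generated by $J$ and $W$, it is conformal, and in weights at most $5$ it is freely generated of type \eqref{type}, with the conformal vector as the invariant generator of weight $2$.
\end{definition}

Let $\Xi$ be the set of levels at which $V^k(\fr{sp}_4)$ has a singular vector of weight $1,2,3$ or $4$. It is finite by the Sugawara formula.

\begin{theorem}\label{main}
Let $m\geq3$. There is a vertex algebra $\cW^{\fr a}_\infty$ over $B=\C[k,s,b]$, with fibres $\cW(k,s,b)$, that has the following properties.
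\begin{enumerate}
\item It is freely generated of type \eqref{type}, as is every fibre. It is weakly generated by $J$ and $W$, and $J$ generates $V^k(\fr a)$. Rescaling $W$ gives $\cW(k,s,b)\cong\cW(k,\lambda s,\lambda^2b)$ for $\lambda\neq0$.
\item After inverting $\sigma=s^2-m^2b/4$, it has a conformal vector $L$ of central charge
\begin{equation}\label{cc}
c=\frac{km}{2}\Big(1-\frac{(k-\ve)(k-2\ve)\,b}{\sigma}\Big).
\end{equation}
\item If $\fr a\neq\fr{sp}_4$, then in every rectangular vertex algebra, at any level, the subalgebra generated by $J$ and $W$ is a quotient of a fibre. If $\fr a=\fr{sp}_4$, this holds for regular algebras with $k\notin\Xi$.
\item Suppose that $V$ is as in (3), is generated by $J$ and $W$, and has an invariant conformal vector that does not lie in the affine subalgebra. Then the quotient map is conformal. If $k\neq0,\ve,2\ve$, the fibre is determined up to isomorphism by the level and central charge of $V$.
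\end{enumerate}
\end{theorem}

Thus there are exactly two parameters, which may be taken to be $c$ and $k$. Together with \cite{KL,CKL1,CKL2} for $m\leq2$, this gives a classifying object for every orthogonal or symplectic space $E$. It is necessary to ask for generation by $J$ and $W$ rather than by all fields of weight at most $2$, as $V^k(\fr a)\otimes\mathrm{Vir}^c$ shows.

For $n\geq1$, give the irreducible $\fr{sl}_2$-module $\C^n$ its invariant form. Let $F$ be a space, possibly zero, with a form of the same symmetry as $E\otimes\C^n$. Write $G(H)$ and $\fr g(H)$ for the isometry group of a space $H$ and its Lie algebra. Put $\fr g=\fr g(E\otimes\C^n\oplus F)$, let $f\in\fr{sl}_2\subseteq\fr g$ be the resulting nilpotent, and let $\cC^\ell(n,F)$ be the $G(F)$-invariant part of the commutant of $\widehat{\fr g}(F)$ in $\cW^\ell(\fr g,f)$. For $F=0$ this is the rectangular $\cW$-algebra itself.

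\begin{theorem}\label{second}
Let $m\geq3$, and let $\mathbb K$ be an algebraic closure of $\C(k,s)$.
\begin{enumerate}
\item For all but countably many $\ell$, $\cC^\ell(n,F)$ is a quotient of a fibre of $\cW^{\fr a}_\infty$. For $\fr a=\fr{sp}_4$ we assume $n\geq5$.
\item Over $\mathbb K$, $\cW(k,s,1)$ is a conformal extension of a tensor product of $m$ specializations of $\cW^{\rm ev}_\infty$ if $\ve=1$, and of $m/2$ specializations of $\cW^{\fr{sp}_2}_\infty$ if $\ve=-1$.
\item There is a vertex algebra over $\C[k,s]$, all of whose fibres are freely generated of type $\cW(1^3,2,3^3,4,\dots)$ and weakly generated in weights $1$ and $3$. Over $\mathbb K$ it is isomorphic to the generic fibre of $\cW^{\fr{sp}_2}_\infty$.
\end{enumerate}
\end{theorem}

These theorems give the existence, uniqueness and glueing predicted in \cite{CKL2} for $S=\emptyset$ in types $B$, $C$, $D$. We do not treat $S\neq\emptyset$, nor the superalgebra and diagonal cosets listed there. We also give no new proof of the classification for $m\leq2$.

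We avoid solving Jacobi identities by defining $\cW^{\fr a}_\infty$ through generators and relations. A toroidal Lie algebra bounds its size from above, and affine cosets bound it from below. The defining relation is a vertex algebra version of the relation in the $J$-presentation of twisted Yangians \cite{BR}. The lower bound follows the strategy of \cite{L,KL,CKL1}, where free generation is proved by exhibiting large quotients.

\subsection{Organization}
Section \ref{sec:va} contains formulas for quadratic fields. Sections \ref{sec:tor} and \ref{sec:coset} give the upper and lower bounds. Theorem \ref{main} is proved in Section \ref{sec:univ} for $\fr a\neq\fr{sp}_4$, and in Section \ref{sec:sp4} for $\fr{sp}_4$. Theorem \ref{second} is proved in Section \ref{sec:quot}.

\section{Vertex algebras}\label{sec:va}

Unless stated otherwise, $m\geq3$. We write $A^*$ for the adjoint of an operator, and $x\circ y=xy+yx$. Let $H$ be a space of dimension $N$ with a form of sign $\ve$. For dual bases $z_\alpha,z^\alpha$ of $\fr g(H)$ and $p_\gamma,p^\gamma$ of $\fr p$, we have
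\begin{equation}\label{fierz}
\sum z^\alpha Az_\alpha=\tr A-\ve A^*,\qquad \sum p^\gamma Ap_\gamma=\tr A+\ve A^*-\tfrac2mA.
\end{equation}
In particular $\sum p^\gamma p_\gamma=\mu\,1_E$, where $\mu=(m+2\ve)(m-\ve)/m\neq0$.

\subsection{Quadratic fields}
A linear family of fields $X(y)$ is encoded by the matrix $\mathbf X$ with $X(y)=\langle y,\mathbf X\rangle$. Products of such matrices are normally ordered as written. Given currents $J$ for $\fr g(H)$ at level $k$ and a self-adjoint operator $y$, put
\[T_H(y)=\tfrac12\tr(y\bJ^2),\qquad \Omega_H=T_H(1)=2(k+N-2\ve)L^{\fr g(H)},\]
where $L^{\fr g(H)}$ is the Sugawara vector. A family $X(y)$, indexed by traceless self-adjoint $y$, is a \emph{multiplet with constant $s_X$} if
\begin{equation}\label{mult}
J(x)_{(0)}X(y)=X([x,y]),\qquad J(x)_{(j)}X(y)=\delta_{j,1}\,s_X\,J(x\circ y)\quad(j\geq1).
\end{equation}

\begin{lemma}
$T_H$ is a multiplet with constant $s_H=k+\frac N2-2\ve$. For any multiplet $X$ and traceless $x,y$,
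\begin{align}
T_H(x)_{(0)}X(y)&=\tr\big((x\circ\bJ)\,y\,\mathbf X\big)+s_X\tr\big((x\circ\partial\bJ)\,y\,\bJ\big),\label{T0}\\
T_H(x)_{(1)}X(y)&=s_X\tr\big((x\circ\bJ)\,y\,\bJ\big)+X\big(\tfrac N2\,x\circ y-\tr(xy)1_H\big).\label{T1}
\end{align}
\end{lemma}
\begin{proof}
We have $T_H(y)=\frac12\sum J(y\circ z^\alpha)_{(-1)}J(z_\alpha)$, and the coefficient tensor is symmetric. Hence
\[J(x)_{(1)}T_H(y)=kJ(x\circ y)+\tfrac12\sum J([[x,y\circ z^\alpha],z_\alpha]).\]
By \eqref{fierz}, $\sum[[x,y\circ z^\alpha],z_\alpha]=(N-4\ve)\,x\circ y$. The higher products vanish by invariance. On $X(y)$, the modes $T_H(x)_{(0)}$ and $T_H(x)_{(1)}$ act respectively as
\begin{gather*}
\sum J(x\circ z^\alpha)_{(-1)}J(z_\alpha)_{(0)}+J(x\circ z^\alpha)_{(-2)}J(z_\alpha)_{(1)},\\
\sum J(x\circ z^\alpha)_{(-1)}J(z_\alpha)_{(1)}+\tfrac12J(x\circ z^\alpha)_{(0)}J(z_\alpha)_{(0)}.
\end{gather*}
Now apply \eqref{mult} and the identity $\sum[x\circ z^\alpha,[z_\alpha,y]]=N\,x\circ y-2\tr(xy)$, which again follows from \eqref{fierz}.
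\end{proof}

\subsection{Covariants}
Let $\fr r$ be the space of skew-symmetric tensors $\xi=\sum x_i\otimes x_i'\in\fr p\otimes\fr p$ with $\sum x_ix_i'=0$. This is the kernel of the commutator map $\Lambda^2\fr p\to\fr a$. For a multiplet $X$ on $E$, define
\[R_X(\xi)=\sum X(x_i)_{(0)}X(x_i'),\qquad S_X(\xi)=\sum\tr(x_i\bJ x_i'\mathbf X),\qquad Q=S_{T_E}.\]

\begin{lemma}\label{cov}
\begin{enumerate}
\item In a rectangular vertex algebra, $W$ is a multiplet, and $R_W=aS_W+bQ$ for some $a,b\in\C$.
\item For any multiplet $X$ on $E$ and any $\zeta\in\C$, we have $R_{X+\zeta T_E}=R_X+2\zeta S_X+\zeta^2Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the first fundamental theorem for $G$ \cite{W}, the invariants of a collection of matrices are spanned by products of traces. So $\fr a\otimes\fr p$ has no invariants, and every $G$-map $\fr a\otimes\fr p\to\fr a$ is a multiple of $x\circ y$. This gives \eqref{mult}.

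All contractions of $\xi\in\fr r$ vanish. Hence a covariant of type $\fr r$ is built from the expressions $\sum\tr(x_iA)\tr(x_i'A')$ and $\sum\tr(x_iAx_i'A')$, where $A,A'$ are nonempty products of matrices. In weight at most $3$ we may assume $A=\bJ$. The first expression then vanishes. The second vanishes for skew-adjoint $A'$, since it is then symmetric in $x_i,x_i'$. So there are no covariants in weight at most $2$, and in weight $3$ only $A'=\mathbf W$ and $A'=\bJ^2$ remain. This proves (1).

For the same reasons, \eqref{T0} gives $\sum T_E(x_i)_{(0)}X(x_i')=S_X(\xi)$. In the skew-symmetry formula the derivative terms are covariants of weight at most $2$, so also $\sum X(x_i)_{(0)}T_E(x_i')=S_X(\xi)$. This proves (2).
\end{proof}

\section{Toroidal Lie algebras and a spanning theorem}\label{sec:tor}

\subsection{A presentation}
Put $\fr s_n=\fr a$ for even $n$ and $\fr s_n=\fr p$ for odd $n$. Grade the one-forms on $\operatorname{Spec}\C[t^{\pm1},u^{\pm1}]$, taken modulo exact forms, by their degree in $u$. For even $n\neq0$, let $\fr z_n$ be the part of degree $n$; it has basis $u^nt^idt$, $i\in\mathbb Z$. For all other $n$, put $\fr z_n=0$. Define
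\[\fr T=\bigoplus_{n\in\mathbb Z}\fr T_n,\qquad \fr T_n=\fr s_nu^n[t^{\pm1}]\oplus\fr z_n,\qquad [xg,yg']=[x,y]gg'+\langle x,y\rangle\,g'dg,\]
where each $\fr z_n$ is central and forms of degree $0$ are discarded. Then
\begin{equation}\label{center}
[yut,xu^{n-1}t^i]-[yu,xu^{n-1}t^{i+1}]=\langle y,x\rangle\,u^nt^idt\qquad(x,y\in\fr p,\ n\geq2\text{ even}).
\end{equation}
Since $[\fr p,\fr p]=\fr a$ and $[\fr p,\fr a]=\fr p$, the free Lie algebra $\fr f$ on $\fr T_1$ maps onto $\fr T_+=\bigoplus_{n>0}\fr T_n$. Call this map $\pi$. It is equivariant for $G$ and for $\fr T_0=\fr a[t^{\pm1}]$.

The module $\fr p$ is irreducible. Let $y_+$ be its highest weight vector, let $e_j,f_j$ be the Chevalley generators of $\fr a$, and put $y_j=[f_j,y_+]$. A look at the weights shows that $[y_+,y_j]=0$ unless $\fr a=\fr{sp}_4$. In that case exactly one $y_j$, call it $y_1$, is nonzero, and $[y_+,[y_+,y_1]]=0$.

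The next lemma is a version for $\fr T_+$ of the presentations in \cite{MRY,CJKT}. It uses the lowering operator argument familiar from Kac--Moody algebras.

\begin{lemma}\label{serre}
The kernel of $\pi$ is the smallest ideal $I\subseteq\fr f$ that is stable under $G$ and $\fr T_0$ and contains
\begin{enumerate}
\item all $[y_+u,y_+ut^i]$ and all $[y_+u,y_ju]$, if $\fr a\neq\fr{sp}_4$;
\item $\ker\pi\cap\fr f_2$ and $[y_+u,[y_+u,y_1u]]$, if $\fr a=\fr{sp}_4$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\fr n=\fr f/I$ and $\fr k=\ker(\fr n\to\fr T_+)$. Suppose that $\fr k\neq0$, and let $n\geq2$ be the least degree with $\fr k_n\neq0$.

We first show that $\fr a$ acts trivially on $\fr k_n$. For $Y\in\fr T_{-1}$, extend $\ad Y:\fr T_1\to\fr T_0$ to a derivation $D_Y:\fr f\to\fr T_0\ltimes\fr f$. Then $\pi D_Y=(\ad Y)\pi$. Thus $D_Y$ sends the module spanned by the generating relations into the part of $\ker\pi$ of one degree less, and that part lies in $I$. Hence $D_YI\subseteq I$. So $D_Y$ acts on $\fr k$ and kills $\fr k_n$.

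The elements of $\fr T_0\ltimes\fr n$ killed by a power of $\ad(y_+u)$ form a subalgebra. By the relations, it contains $e_j$, $f_j$ and $y_+ut^i$, and so it contains $\fr n$. Choose a lowest weight vector $y_-\in\fr p$ such that $y_+,\ h=[y_+,y_-],\ y_-$ is an $\fr{sl}_2$-triple. The operators $\ad(y_+u)$, $h$, $D_{y_-u^{-1}}$ define an action of $\fr{sl}_2$ on $\fr k$ in which the raising operator is locally nilpotent. Every weight $\lambda$ of $\fr k_n$ therefore satisfies $\lambda(h)\leq0$. These weights are permuted by the Weyl group, and each orbit sums to zero, so $\lambda$ vanishes on the orbit of $h$. That orbit spans the Cartan subalgebra. Hence $\fr k_n\subseteq\fr n_n^{\fr a}$.

Now $\fr n_n=[\fr n_1,\fr n_{n-1}]$ and $\fr n_{n-1}=\fr T_{n-1}$. For odd $n$ this gives $\fr n_n^{\fr a}=0$, a contradiction. So $n$ is even. Then $\fr n_n^{\fr a}$ comes from the invariants of $\fr p\otimes\fr p$ and is fixed by $G$, and $\fr n_n=\fr au^n[t^{\pm1}]\oplus\fr n_n^{\fr a}$.

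Fix $r\in\mathbb Z$. For monomials $g,g'$ of nonnegative degree in $u$ with $gg'=u^nt^r$, write the invariant part of $[xg,yg']$ as $\langle x,y\rangle\phi(g)$. These elements span the part of $\fr n_n^{\fr a}$ of degree $r$ in $t$. We have $\phi(g')=-\phi(g)$ and $\phi(1)=0$. The invariant part of the Jacobi identity for two elements of $\fr p$ and one of $\fr a$ shows that $\phi(g_1g_2)=\phi(g_1)+\phi(g_2)$, provided that $g_1$ has odd degree and $g_1g_2$ has degree at most $n$. It follows that
\[\phi(u^jt^i)=j\phi(u)+i\phi(t),\qquad n\phi(u)+r\phi(t)=\phi(u^nt^r)=0.\]
So $\fr n_n^{\fr a}$ has dimension at most $1$ in each degree in $t$. It maps onto $\fr z_n$, which has dimension $1$ in each degree. Hence $\fr k_n=0$, a contradiction.
\end{proof}

\subsection{The spanning theorem}
Let $V$ be a vertex algebra over a commutative $\C$-algebra, with an action of $G$, that is generated by currents $J$ for $\fr a$ and a multiplet $W$. Put $W^1=J$, $W^2=W$, and for $n\geq2$ define
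\begin{equation}\label{gens}
W^{n+1}(x)=\sum W(p_\gamma)_{(0)}W^n([p^\gamma,x])\quad(x\in\fr s_n),\qquad
Z^n=\sum W(p_\gamma)_{(1)}W^n(p^\gamma)\quad(n\text{ even}).
\end{equation}
These fields have type \eqref{type}. A \emph{PBW monomial} is an ordered product of them and their derivatives. Let $\chi_E(d)$ be the number of such monomials of weight $d$.

Let $\cF_i\subseteq V$ be spanned by products of modes of $J$ and $W$, at most $i$ of them modes of $W$, applied to the vacuum. This is a vertex algebra filtration. Write $w=W(y_+)$.

\begin{proposition}\label{span}
Suppose that one of the following holds:
\begin{enumerate}
\item $\fr a\neq\fr{sp}_4$, and $R_W(\fr r)\subseteq\cF_1$;
\item $\fr a=\fr{sp}_4$, $w_{(i)}w\in\cF_1$ for $i\geq1$, and $w_{(0)}w_{(0)}W(y_1)\in\cF_2$.
\end{enumerate}
Then the PBW monomials span $V$, and their symbols span $\gr V$.
\end{proposition}
\begin{proof}
We work in $\gr V$, where $W$ is primary for $J$. The assignment $yut^i\mapsto W(y)_{(i)}$ defines an equivariant map $\fr f\to\operatorname{End}(\gr V)$. We check that it kills the relations of Lemma \ref{serre}.

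In case (1), let $w'=W(y_j)\neq0$. We have $w_{(0)}w'=w'_{(0)}w$. Applying $J(e_j)_{(i)}$ gives $w_{(i)}w=0$ for $i\geq1$, and then $w_{(0)}w=0$ by skew-symmetry. Applying $f_j$ to the last equation gives $2w_{(0)}w'=0$. The relations follow.

In case (2), apply first modes of lowering currents to $w_{(i)}w=0$, $i\geq0$. This gives $W(y_1)_{(i)}w=0$ for $i\geq1$, and then $W(y_-)_{(i)}w=0$ for $i\geq2$. Now $\fr p\otimes\fr p$ is the sum of the Cartan square, $\Lambda^2\fr p\cong\fr a$, and $\C$. By equivariance and skew-symmetry, there are therefore fields $U$ and $Z$ with
\[[W(x)_{(i)},W(y)_{(j)}]=U([x,y])_{(i+j)}+\tfrac{i-j}2\langle x,y\rangle Z_{(i+j-1)}.\]
This is the bracket of $\fr T_1$ with itself, so $\ker\pi\cap\fr f_2$ acts by zero. The cubic relation is the zero mode of the last hypothesis.

Thus $\gr V$ is a module over $\widehat{\fr a}\ltimes\fr T_+$, generated by the vacuum. By \eqref{fierz}, $\sum[p_\gamma,[p^\gamma,x]]$ equals $2mx$ on $\fr p$ and $2(m+2\ve)x$ on $\fr a$. Also $\sum\langle p_\gamma,[p^\gamma,x]\rangle=0$. By induction, $xu^nt^i$ acts as a nonzero multiple of $W^{n+1}(x)_{(i)}$. By \eqref{center}, $u^nt^idt$ acts as a nonzero multiple of $Z^n_{(i)}$. Nonnegative modes kill the vacuum, so the claim follows from the Poincar\'e--Birkhoff--Witt theorem.
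\end{proof}

\section{Rectangular $\cW$-algebras and their cosets}\label{sec:coset}

\subsection{Generation in weights one and two}
We use two standard facts. First, $\cW^\ell(\fr g,f)$ is freely generated by fields indexed by $\fr g^f$ \cite{KW}. After rescaling, it forms a flat family over $\C[\eta]$, $\eta=1/\ell$, whose quasi-classical limit is the classical $\cW$-algebra \cite{S}.

Second, the classical $\cW$-algebra is the algebra of differential polynomials in $q\in\fr g^e$, with the bracket given by Dirac reduction \cite{D,DSKV}. Explicitly, for $a\in\fr g^f$ and a test function $\phi$, the Hamiltonian $\int\phi\langle a,q\rangle$ acts, up to sign, by
\begin{equation}\label{dirac}
\delta q=[\partial+f+q,\tilde a],
\end{equation}
where $\tilde a\in\phi a+[e,\fr g]$ is the unique element for which $\delta q\in\fr g^e$. The term of $\delta$ proportional to $\phi$ is the $0$-th product, and the term proportional to $\phi'$ is the first product.

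The coordinates on $\fr g^e$ are as follows:
\begin{itemize}
\item $q_j(x)=\langle x\otimes f^{j-1},q\rangle$ of weight $j\leq n$, where $x\in\fr a$ for odd $j$ and $x\in\fr p\oplus\C$ for even $j$;
\item a matrix $P\in\operatorname{Hom}(F,E)$ of weight $\Delta=\frac{n+1}2$;
\item the currents $K$ of $\fr g(F)$.
\end{itemize}
Let $\cP$ be the ring of $G(F)$-invariant differential polynomials in the $q_j$ and $P$. For $j>n$, put $q_j(x)=\tr(x\,\partial^{j-n-1}P\,P^*)$. Modulo derivatives, $q_j(x^*)\equiv(-1)^jq_j(x)$.

By the first fundamental theorem, the $q_j$ with $j\geq1$ generate $\cP$ as a differential algebra, and they have type \eqref{type}. By the second fundamental theorem, there are no relations among them in weights at most $\max(n,\dim F)$.

For $n\geq2$, let $W$ be an equivariant lift of $q_2|_{\fr p}$. It commutes with $K$, since there is no nonzero equivariant map from $\fr g(F)\otimes\fr p$ to the weight spaces $0$ and $1$. For $n=1$, take $W=T_{E\oplus F}|_{\fr p}$, which commutes with $K$ by \eqref{mult}.

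\begin{proposition}\label{gen}
Fix $n$, $F$ and $d$. For all but finitely many $\ell$, the following hold for $\cC=\cC^\ell(n,F)$.
\begin{enumerate}
\item For every $m\geq1$, $\dim\cC[d]\leq\dim\cP[d]\leq\chi_E(d)$.
\item For $m\geq3$, $\dim\cC[d]=\dim\cP[d]$. Moreover $\cC[d]$ lies in the subalgebra generated by $J$ and $W$, and is spanned by monomials in equivariant lifts of the $q_j$ and their derivatives.
\end{enumerate}
\end{proposition}
\begin{proof}
By semicontinuity of kernels, $\dim\cC[d]$ is generically at most the dimension of the classical coset in weight $d$. Setting $K=0$ embeds the classical coset in $\cP$. Indeed, the positive modes of $K$ act as nonzero multiples of the partial derivatives in the variables $\partial^iK$, plus terms that do not lower the degree in $K$. So the lowest term of a nonzero invariant has degree zero in $K$. This proves (1).

Let $\mathcal A\subseteq\cP$ be the image of the Poisson vertex subalgebra generated by $J$ and $W$. By semicontinuity of ranks, (2) follows once we show that $\mathcal A=\cP$.

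Since $W$ commutes with $K$, its modes act on $\cP$ and preserve $\mathcal A$. We claim that for $j\geq2$ and $x\in\fr s_{j-1}$ there are nonzero constants $\gamma_j,\gamma_j'$ such that
\begin{equation}\label{raise}
W(y)_{(0)}q_j(x)\equiv\gamma_j\,q_{j+1}([y,x]),\qquad W(y)_{(1)}q_j(x)\equiv\gamma_j'\,q_j(x\circ y)\quad(j\text{ even}).
\end{equation}
Each congruence is taken modulo the differential subalgebra generated by the $q_i$ of smaller weight than the right side.

The claim gives $\mathcal A=\cP$ by induction, starting from $q_1$ and $q_2|_{\fr p}$. The second formula produces $q_j(1)$, because $x\circ y$ may have nonzero trace. The first then produces $q_{j+1}|_{\fr s_j}$.

To prove the claim, suppose first that $n\geq2$, and take $a=y\otimes f$ in \eqref{dirac}. At $q=0$ we have $\tilde a=y\otimes\xi$, where $\xi=\phi f-\frac12\phi'h-\frac12\phi''e$. For a highest weight vector $v$ of $h$-weight $2(j-1)>0$ and a function $g$,
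\[-\xi(gv)+(\partial+f)(\phi gv)=(\phi g'+j\phi'g)\,v.\]
Apply this to the part of $\delta q$ that is linear in $q$. On the tail it gives
\begin{equation}\label{tail}
\delta P=y(\phi P'+\Delta\phi'P)+\cdots,
\end{equation}
where, by weight, the omitted terms contain $q_1$ or $K$. On the other components we use
\[[x\otimes e^{j-1},y\otimes\xi]=\tfrac12(x\circ y)\otimes[e^{j-1},\xi]+\tfrac12[x,y]\otimes(e^{j-1}\circ\xi).\]
The second summand has the wrong adjoint parity to contribute to $\delta q_j$. The first gives the second formula of \eqref{raise} for $j\leq n$.

For $j<n$, the first formula of \eqref{raise} is the bracket $[y\otimes f,x\otimes f^{j-1}]=[y,x]\otimes f^j$ of $\fr g^f$. For $j=n$, take $\phi=1$ and let $q=p-p^*$ be constant and in the tail. Then $\tilde a=y\otimes f+(yp-p^*y)$ solves \eqref{dirac}, and $\delta q=[y,pp^*]$. This is the first formula for $j=n$.

For $n=1$, the gradient of $W(y)$ is $y\circ q$. So $\delta q=[\partial+q,\phi\,y\circ q]$, and \eqref{tail} holds again.

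Finally, let $j>n$ and $i=j-n-1$. By \eqref{tail}, up to a common sign,
\[W(y)_{(0)}q_j(x)\equiv q_{j+1}([x,y]),\qquad W(y)_{(1)}q_j(x)\equiv(\Delta+i)\,q_j(xy)+\Delta\,q_j(yx).\]
For even $j$ the last expression is congruent to $\frac j2q_j(x\circ y)$. This proves the claim.
\end{proof}

\subsection{Affine cosets}
Take $n=1$ and $H=E\oplus F$, so that $\ell=k$, and put $\psi=k+N-2\ve$. From now on we use the generator
\[W=2T_H-T_E\in\cC^k(1,F).\]
Let $L=L^{\fr g(H)}-L^{\fr g(F)}$ be the coset conformal vector, and write $\Omega=\Omega_E$.

\begin{lemma}\label{model}
The family $W$ is a multiplet with constant $\psi-\frac m2$, and $R_W=Q$. The central charge of $L$ is given by \eqref{cc} with $s=\psi-\frac m2$ and $b=1$. Moreover,
\[Z^2=8\mu\,\psi(\psi-m)L+\beta(k)\,\Omega,\qquad \beta(k)=4\mu(2\ve-k)+2\big(m-\tfrac4m\big)s_E.\]
\end{lemma}
\begin{proof}
The constant is $2s_H-s_E=\psi-\frac m2$. By \eqref{T0} we have $R_{T_H}=S_{T_H}$, so Lemma \ref{cov}(2) gives $R_W=Q$.

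The Sugawara vector of $\fr g(H)$ has central charge
\[\frac{kN(N-\ve)}{2\psi}=\frac k2\Big(\psi-2k+3\ve+\frac{(k-\ve)(k-2\ve)}\psi\Big).\]
Subtracting the same expression with $\psi-m$ in place of $\psi$ gives \eqref{cc}.

Write $X*X'=\sum X(p_\gamma)_{(1)}X'(p^\gamma)$, and put $\nu=\ve+\frac2m$. By \eqref{fierz} and \eqref{T1}, any multiplet $X$ on $E$ satisfies $T_E*X=2s_X(\mu-\nu)\Omega$. By skew-symmetry this also equals $X*T_E$. In the same way,
\[T_H*T_H=s_H\big(2\mu T_H(1_E)-2\nu\Omega\big)+\mu\big(NT_H(1_E)-m\Omega_H\big).\]
Now $2s_H+N=2\psi$ and $2T_H(1_E)=\Omega_H+\Omega-\Omega_F$. Hence
\[T_H*T_H=2\mu\psi(\psi-m)L+(\mu\psi-2\nu s_H)\Omega.\]
Expanding $W*W$ and using $\psi-2s_H=2\ve-k$ gives the formula.
\end{proof}

We call $\cC^k(1,F)$, with generator $\lambda W$ for some $\lambda\neq0$, a \emph{model} at the point $(k,\lambda(\psi-\frac m2),\lambda^2)$. Let $\Sigma_d\subseteq\C^3$ be the set of these points for which $\dim F\geq d$ and Proposition \ref{gen} holds in all weights. For each $F$, only countably many $k$ are excluded. So $\Sigma_d$ is Zariski dense in $\C^3$, and its points with $\lambda=1$ are dense in the plane $b=1$.

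\section{The universal $2$-parameter vertex algebra $\cW^{\fr a}_\infty$}\label{sec:univ}

In this section $\fr a\neq\fr{sp}_4$.

\subsection{Set-up}
Define $\cW^{\fr a}_\infty$ to be the vertex algebra over $B$ generated by fields $J(x)$ and $W(y)$, linear in $x\in\fr a$ and $y\in\fr p$, subject to the following relations:
\begin{itemize}
\item the OPEs of $V^k(\fr a)$;
\item the multiplet relations \eqref{mult} with constant $s$;
\item $W(x)_{(j)}W(y)=0$ for $j\geq4$;
\item the relation
\begin{equation}\label{rel}
\sum W(x_i)_{(0)}W(x_i')=b\,Q(\xi),\qquad \xi=\sum x_i\otimes x_i'\in\fr r.
\end{equation}
\end{itemize}
This algebra exists, as a quotient of a free vertex algebra with prescribed locality bounds \cite{R}. It is graded by weight and carries an action of $G$. The rescaling property in Theorem \ref{main}(1) is clear from the relations.

\subsection{Step 1: free generation}
Since $Q(\xi)\in\cF_0$, Proposition \ref{span} shows that the PBW monomials span $\cW^{\fr a}_\infty$ over $B$.

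By Lemma \ref{model}, the fibre at a point of $\Sigma_d$ maps to the corresponding model. By Proposition \ref{gen}, the image has dimension $\chi_E(d)$ in weight $d$. So the PBW monomials of weight $d$ are independent at every point of $\Sigma_d$. The coefficients of a $B$-linear relation among them vanish on a dense set, and hence are zero.

Thus the PBW monomials form a $B$-basis, and they remain a basis in every fibre. This proves Theorem \ref{main}(1). The argument also gives two facts that we use below.
\begin{enumerate}
\item[(i)] The symbols of the PBW monomials form a basis of $\gr\cW^{\fr a}_\infty$.
\item[(ii)] An identity in $\cW^{\fr a}_\infty$ holds as soon as it holds in the models over $\Sigma_d$ for some large $d$.
\end{enumerate}

\subsection{Step 2: conformal structure}
Put $\tilde L=(Z^2-b\beta(k)\Omega)/8\mu$. In every model, $\tilde L=\sigma L$ by Lemma \ref{model}. By (ii), we get $\tilde L_{(0)}=\sigma\partial$, and $\tilde L_{(1)}=\sigma d$ on the weight $d$ space. Likewise $\tilde L$ satisfies the Virasoro OPE with central charge \eqref{cc}, after clearing denominators. So $L=\tilde L/\sigma$ is a conformal vector, which proves (2).

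\subsection{Step 3: classification}
Let $V$ be rectangular. By Lemma \ref{cov}, $W$ is a multiplet and $R_W=aS_W+bQ$. Replace $W$ by $W-\frac a2T_E$, which does not change the subalgebra generated by $J$ and $W$. The new $W$ is a multiplet and satisfies \eqref{rel}, with $b+a^2/4$ in place of $b$. This proves (3).

Now let $V$ be as in (4), with conformal vector $L_V$. Suppose that $v\in V[2]^G$ satisfies $v_{(1)}=0$. Since $V[1]^G=0$, skew-symmetry gives $0=v_{(1)}L_V=2v$.

If $\sigma=0$, this applies to the image of $\tilde L$. But $V[2]^G$ is spanned by $\tilde L$ and $\Omega$, so $L_V$ would lie in the affine subalgebra. Hence $\sigma\neq0$, and taking $v=L-L_V$ shows that $L$ maps to $L_V$.

For $k\neq0,\ve,2\ve$, formula \eqref{cc} determines $b/\sigma$. It therefore determines $(s,b)$ up to rescaling, which proves (4). \qed

\section{The case $\fr a=\fr{sp}_4$}\label{sec:sp4}

Here $\fr r=0$, and \eqref{rel} must be replaced by a cubic relation.

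Identify $\fr a=\fr{so}_5$ and $\fr p=\C^5$. Label the basis $1,2,0,\bar2,\bar1$, with $(i,\bar i)=1$ and $\bar0=0$. The currents $J_{ij}=-J_{ji}$ act by $(J_{ij})_{(0)}W_l=(j,l)W_i-(i,l)W_j$. They have level $\kappa=k/2$ for half the trace form on $\C^5$. Put
\[w=W_1=W(y_+),\qquad w'=W_2=W(y_1),\qquad D=w_{(0)},\qquad R=D^2w'.\]
Let $\fr q\subseteq\fr a$ be the stabilizer of the line $\C y_+$. Let $\cM$ be the space spanned by formal ordered monomials in $J$, $W$ and their derivatives that are at most linear in $W$.

\subsection{Normalization}
Let $V$ be regular with $k\neq-4$. By Proposition \ref{gen}, this includes the models over $\Sigma_5$ with $k\neq-4$. Comparing weights shows that there is a unique $b\in\C$ with
\begin{equation}\label{quad}
w_{(j)}w=\delta_{j,1}\,b\,(k+4)\,\tr(y_+\bJ y_+\bJ),\qquad j\geq1.
\end{equation}
For $W=2T_H-T_E$, formula \eqref{T1} gives the coefficient $4s_H-4s_H+s_E=k+4$. So $b$ has its previous meaning in the models. Note also that $-4\in\Xi$, since $T_E$ is singular when $s_E=0$.

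The right side of \eqref{quad} is a polynomial in the currents $J_{12},J_{10},J_{1\bar2}$, which commute with $w$. Hence $D^2w=0$, and $R$ is a highest weight vector of weight $2\epsilon_1+\epsilon_2$.

Define $U$ by $2U([x,y])=W(x)_{(0)}W(y)-W(y)_{(0)}W(x)$. We may take $U$ as the generator of weight $3$. Otherwise $J$, $W$ and $L$ would close under OPE, and so would strongly generate $V$.

The irreducible module of highest weight $2\epsilon_1+\epsilon_2$ does not occur in $\C$, $\fr a$, $\fr p$, $S^2\fr p$ or $S^2\fr a$. It occurs once in $\fr a\otimes\fr a$, once in $\fr a\otimes\fr p$, and twice in $S^2\fr a\otimes\fr p$. Consequently
\[R=a\theta+\rho,\qquad \theta=\langle y_1,y_+\bJ y_+\bU\rangle,\qquad \rho=\sum_{i=1}^4r_iM_i+\rho_0\in\cM.\]
Here $\rho_0\in V^k(\fr a)$. Writing $J_{ij}$ for its $(-1)$-mode, and summing over $i$,
\begin{gather*}
M_1=J_{12}J_{1i}W_{\bar i},\qquad M_2=J_{1i}J_{1\bar i}W_2-\tfrac12(J_{1i}J_{2\bar i}+J_{2\bar i}J_{1i})W_1,\\
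M_3=J_{12}\,\partial W_1,\qquad M_4=(J_{12})_{(-2)}W_1.
\end{gather*}

\begin{lemma}\label{shift}
Replacing $W$ by $W+\zeta T_E$ adds $12\zeta$ to $a$. In every model, $a=0$.
\end{lemma}
\begin{proof}
We compute in the Poisson algebra $V/C_2(V)$, using matrices on $E$. Put $y=y_+$, so that $y^2=yy_1y=0$. The product $y_1y$ has rank one, and writing out entries shows that $\theta\neq0$ and $\langle y_1,y\bU y\bJ\rangle=-\theta$.

Put $Y=y\circ\bJ$ and $D'=\{T_E(y),\cdot\}$. Then
\[D\bJ=[\mathbf W,y],\qquad D\mathbf W=[\bU,y],\qquad D'\mathbf X=[\mathbf X,Y]\ \text{ for }\mathbf X=\mathbf W,\bU.\]
Only the terms of the new $R$ that are linear in $\zeta$ can change $a$. These are $D^2\bJ^2$, $DD'\mathbf W$ and $D'D\mathbf W$, each paired with $y_1$. Their parts containing $\bU$ are
\[-2(y\bU y)\circ\bJ,\qquad [[\bU,y],Y],\qquad [[\bU,Y],y].\]
Each of these pairs with $y_1$ to give $4\theta$. This proves the first claim.

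For the second, take $W=T_H$ and map to $\C[\fr g(H)]$, with coordinate matrix $\mathbf Z$. Now $D\mathbf Z=[\mathbf Z,Y]$ with $Y=y\circ\mathbf Z$, and $DY=0$.

From $D\mathbf Z^2=[\mathbf Z^2,Y]$ we see that $\bU$ is the $E$-block of $\mathbf Z^3$, up to terms that do not involve the $\fr g(F)$-block of $\mathbf Z$. Neither $J$ nor $W$ involves that block. In $\langle y_1,[[\mathbf Z^2,Y],Y]\rangle$, the term with $\mathbf Z^4$ vanishes, and the terms with $\mathbf Z^3$ are
\[2\langle y_1,y\mathbf Zy\mathbf Z^3\rangle-4\langle y_1,y\mathbf Z^3y\mathbf Z\rangle.\]
So $a=6$ for $T_H$, and $a=0$ for $T_H-\frac12T_E$.
\end{proof}

From now on we normalize $W$ so that $a=0$.

\subsection{Uniqueness of the cubic relation}

\begin{lemma}\label{unique}
The element $\rho$ satisfies a system of linear equations whose coefficients are polynomials in $k,s,b$ and do not otherwise depend on $V$. For $k\notin\Xi$, this system has at most one solution.
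\end{lemma}
\begin{proof}
The first equation is $r_1=0$. To prove it, let $\tau$ be the isometry exchanging $1\leftrightarrow2$ and $\bar1\leftrightarrow\bar2$. In $V/C_2(V)$, put $U_{ij}=\{W_i,W_j\}$. The Jacobi identity for $W_1,W_2,U_{12}$ reads
\[\{W_2,\rho\}+\{W_1,\tau\rho\}=0.\]
Consider the terms containing $U$. Those coming from $M_2$ cancel, and what remains is
\[r_1J_{12}\sum_i(J_{1i}U_{2\bar i}-J_{2i}U_{1\bar i}).\]
Free generation in weight $5$ forces $r_1=0$.

The other equations prescribe $J(x)_{(j)}\rho$ for $x\in\fr q$ and $j\geq1$, and also $L_1\rho$. Let $[x,y_+]=\chi(x)y_+$. We have
\[[J(x)_{(j)},D]=\chi(x)w_{(j)}+js\,J(x\circ y_+)_{(j-1)},\qquad [L_1,D]=2w_{(1)},\qquad [D,w_{(j)}]=(Dw)_{(j)},\]
and $J(x\circ y_+)$ commutes with $w$. Moving these operators past $D^2$ expresses $J(x)_{(j)}R$ and $L_1R$ in terms of \eqref{mult} and the products $w_{(i)}w$ and $w_{(i)}w'$ with $i\geq1$. The products $w_{(i)}w'$ are obtained from \eqref{quad} by applying the first mode of a lowering current and using skew-symmetry. So $J(x)_{(j)}R$ and $L_1R$ are universal elements of $\cM$.

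Let $\delta$ be the difference of two solutions. It is a highest weight vector with $r_1=0$, and it is killed by $L_1$ and by $J(x)_{(j)}$ for $x\in\fr q$, $j\geq1$.

Modulo $V^k(\fr a)$, the field $W$ is primary, and the operators below send each $M_i$ to the indicated multiple of $J_{12}W_1$:
\[\begin{array}{c|ccc}
&M_2&M_3&M_4\\\hline
(J_{1\bar1})_{(1)}&\kappa+\frac52&1&1\\[2pt]
(J_{2\bar2})_{(1)}&-\kappa-\frac52&0&1\\[2pt]
L_1&3&4&2
\end{array}\]
To obtain the first column, let $A=\sum c_{\alpha\beta}J_\alpha J_\beta$ be a symmetric quadratic expression in $(-1)$-modes, and let $v$ be primary. Then
\[h_{(1)}Av=(h_{(1)}A\mathbf 1)_{(-1)}v+2\sum c_{\alpha\beta}J_\alpha[h,J_\beta]_{(0)}v,\qquad L_1Av=2\sum c_{\alpha\beta}J_\alpha(J_\beta)_{(0)}v.\]
If $h$ has eigenvalues $h_1,h_2$ on $W_1,W_2$, the two terms of $M_2$ contribute $2(h_1-h_2)$ and $(\kappa+\frac12)(h_1-h_2)$ to $h_{(1)}M_2$. They contribute $2$ and $1$ to $L_1M_2$.

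The determinant of the table is $-6(\kappa+2)$, which is nonzero for $k\neq-4$. Hence $\delta\in V^k(\fr a)[4]$.

For $k\notin\Xi$, the invariant form on $V^k(\fr a)[4]$ is nondegenerate. The vector $\delta$ is orthogonal to every monomial that begins with a mode of $\fr q$. The remaining monomials of weight $-2\epsilon_1-\epsilon_2$ are
\[v_{ij}=(J_{\bar1\bar2})_{(-i)}(J_{\bar10})_{(-j)}\mathbf1,\qquad i+j=4.\]
Now $v_{22}$ is a multiple of $(J_{20})_{(0)}(J_{\bar1\bar2})_{(-2)}^2\mathbf1$, so it is orthogonal to the highest weight vector $\delta$. Since $L_1\delta=0$, the derivatives $v_{22}+2v_{13}$ and $v_{22}+2v_{31}$ are orthogonal to $\delta$ as well. Hence $\delta=0$.
\end{proof}

\subsection{Proof of Theorem \ref{main} for $\fr{sp}_4$}
Embed $E$ in a symplectic space $\tilde E$ of dimension $6$. Base change $\cW^{\fr{sp}_6}_\infty$ to $\C[k,s,\hbar]$ along the parameters $(k,s-\hbar,\hbar^2)$. Inside it, consider the currents of $\fr a$ and the fields
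\[W'=\big(W+\hbar(T_{\tilde E}-T_E)\big)\big|_{\fr p}.\]
In a model for $\tilde E$ with $\lambda=\hbar$, we have $W'=\hbar(2T_H-T_E)$. This is the generator of a model for $E$ at $(k,s,\hbar^2)$.

The monomials of $\cM$, evaluated on $W'$, are part of a PBW basis, so they span a direct summand. By Lemma \ref{shift}, the element $R$ formed from $W'$ lies in this summand at a dense set of points. It therefore does so identically, and $R=\rho(k,s,\hbar)$ with polynomial coefficients.

By density, $\rho(k,s,\hbar)$ solves the system of Lemma \ref{unique} with $b=\hbar^2$. By uniqueness it is even in $\hbar$, so we may write it as $\rho(k,s,b)$. It is homogeneous under rescaling.

Define $\cW^{\fr{sp}_4}_\infty$ as in Section \ref{sec:univ}, with \eqref{rel} replaced by the $G$-translates of \eqref{quad} and of $D^2w'=\rho(k,s,b)$. The models satisfy these relations, and Proposition \ref{span}(2) applies. So Steps 1 and 2 go through unchanged.

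A regular algebra with $k\notin\Xi$ satisfies the same relations after normalization, by Lemmas \ref{shift} and \ref{unique}. This proves (3), and (4) follows as before. \qed

\section{Quotients and glueings}\label{sec:quot}

\subsection{Proof of Theorem \ref{second}(1)}
By Proposition \ref{gen}, for all but countably many $\ell$, the algebra $\cC^\ell(n,F)$ is rectangular and is generated by $J$ and $W$. For $n\geq5$ it is regular. Its level $k$ is a nonconstant linear function of $\ell$, so generically $k\notin\Xi$. Now apply Theorem \ref{main}(3). \qed

\subsection{Proof of Theorem \ref{second}(2)}
Write $E=E_1\oplus\dots\oplus E_r$ as an orthogonal sum of lines if $\ve=1$, and of planes if $\ve=-1$. Let $\mathcal B$ be $\cW^{\rm ev}_\infty$ or $\cW^{\fr{sp}_2}_\infty$ accordingly. Put $F_i=F\oplus E_1\oplus\dots\oplus E_i$. The cosets
\[\cC_i=\operatorname{Com}\big(V^k(\fr g(F_{i-1})),V^k(\fr g(F_i))\big)^{G(F_{i-1})}\subseteq\cC^k(1,F)\]
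commute with one another, and their conformal vectors sum to $L$.

We use two known facts, valid for generic $k$. Each $\cC_i$ is a simple quotient of a fibre of $\mathcal B$; see \cite{CL2} and \cite[Sections 4 and 7]{CKL1}. Its character is that of the corresponding Heisenberg orbifold \cite{CL1}, and so agrees with that of $\mathcal B$ through weight $d$ when $\dim F\geq d$.

By simplicity, $\bigotimes\cC_i$ embeds in $\cC^k(1,F)$. Thus for each $d$ and a dense set of $(k,s)$, a tensor product of $r$ fibres of $\mathcal B$ embeds conformally in $\cW(k,s,1)$ in weights at most $d$.

To pass to the generic point, recall that $\mathcal B$ has finitely many weak generators. Fix an expression for each basis vector of $\mathcal B^{\otimes r}$ in terms of them. Regard as unknowns the parameters of the $r$ factors and the images of the weak generators. A value of the unknowns then determines a graded linear map to $\cW(k,s,1)$.

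Let $Y_d$ be the set of values of $(k,s)$ and the unknowns for which this map preserves the conformal vector and, in weights at most $d$, is injective and preserves all products. Then $Y_d$ is constructible and $Y_{d+1}\subseteq Y_d$. Its projection to the $(k,s)$-plane is dense, so $Y_d$ has a $\mathbb K$-point over the generic point.

Over an uncountable algebraically closed field, a decreasing sequence of nonempty constructible sets has a common point. Such a point is the required embedding. \qed

\subsection{Proof of Theorem \ref{second}(3)}
Let $E=E'\oplus E''$ be symplectic, with $\dim E'=2$ and $\dim E''=4$. We work in $\cW^{\fr{sp}_6}_\infty$ at $b=1$, over $\C[k,s]$. Put $T=\frac12(W+T_E)$, which equals $T_H$ in the models. Extend it to all self-adjoint $y$ by $T^\circ(y)=T(y-\frac12\tr(y)1_{E'})$.

Choose $0\neq v\in E'$ and $v_1,v_2\in E''$ with $(v_1,v_2)=1$. Put $x_i=v\,(v_i,\cdot)-v_i\,(v,\cdot)\in\fr p$. Then $x_1x_2=\frac12[x_1,x_2]$ is a root vector of $\fr g(E')$. Define
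\[U'=T(x_1)_{(0)}T(x_2)-\tr(x_1\bJ x_2\mathbf T^\circ)-\tfrac12(k+s+5)\tr(x_1\,\partial\bJ\,x_2\bJ).\]
In a model, $\frac12(k+s+5)=s_H$. So \eqref{T0} gives, with matrices on $H$,
\[U'=\tr(\bJ x_1x_2\mathbf T^\circ)+s_H\tr(\partial\bJ\,x_1x_2\bJ).\]
This element is invariant under $G(E''\oplus F)$, and it commutes with $\widehat{\fr g}(F)$. The conjugates of $\fr g(F)$ span $\fr g(E''\oplus F)$. Hence $U'$ lies in the coset $\cC'$ attached to $E'$ and the tail $E''\oplus F$.

The field $U'$ generates an adjoint $\fr g(E')$-module, whose symbol corresponds to $\fr g(E')u^2\subseteq\fr T_+$. Starting from the currents of $\fr g(E')$, apply the $0$-th and first modes of this module as in \eqref{gens}. This produces fields of type $\cW(1^3,2,3^3,4,\dots)$. Their symbols correspond to $\fr g(E')u^{2j}$ for $j\geq0$, and to $\fr z_{2j}$ for $j\geq1$. By fact (i) of Section \ref{sec:univ}, the ordered monomials in these fields and their derivatives form a basis of a direct summand $\cW'$.

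In a model over $\Sigma_d$, the $\chi_{E'}(d)$ monomials of weight $d$ are independent and lie in $\cC'$. By Proposition \ref{gen}(1), they span $\cC'[d]$ for generic $k$. So $\cW'$ is closed under any given product at a dense set of points, and hence identically. It is therefore a vertex algebra over $\C[k,s]$ with the stated generation properties in every fibre.

Finally, repeat the previous argument with a single factor $\mathcal B=\cW^{\fr{sp}_2}_\infty$ and target $\cW'$. In place of the condition on conformal vectors, require the parameters of $\mathcal B$ to be the level and central charge of $\cC'$. These are algebraically independent functions of $k$ and $s$. We obtain an embedding of the generic fibre of $\cW^{\fr{sp}_2}_\infty$ in $\cW'\otimes\mathbb K$. It is an isomorphism because the characters agree. \qed

\end{document}
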